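# Maximum temperature of a metastable attractive Bose condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a harmonically trapped Bose gas with negative scattering length $a$ at fixed temperature and total particle number. Starting from the many-body Hamiltonian, we derive the exact free energy of its metastable states in a weak-coupling limit. The maximum condensate number decreases with temperature and vanishes at $k_BT_*=0.873\,\hbar\omega\,(l/|a|)^{1/2}$, for any trap anisotropy. Here $l$ is the oscillator length. This is parametrically below the previous estimate, which is of order $\hbar\omega\, l/|a|$. For an isotropic trap we also prove, in this limit, the stability criterion conjectured by Houbiers and Stoof. The unstable mode transfers atoms from the thermal cloud to the condensate, and it appears while the condensate by itself is still stable.

## I. INTRODUCTION

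Experiments with $^7$Li have shown that attracting atoms can form a Bose condensate in a trap, provided that the condensate is small [1]. At zero temperature the Gross-Pitaevskii equation limits its size in an isotropic trap to $N_0\simeq0.57\,l/|a|$, where $l=\sqrt{\hbar/m\omega}$ [2].

Houbiers and Stoof [3] treated non-zero temperatures in the Hartree-Fock approximation. They conjectured that stability is lost at a number-conserving extremum of the free energy, regarded as a function of the central density. Numerically they found that the largest condensate shrinks from 1241 atoms at $T=0$ to 1173 atoms at 300 nK, and they identified the condensate as the unstable component.

Calculations in the Popov approximation give a somewhat faster decrease [4,5], and Pozzi *et al.* [5] suggested on numerical grounds that condensation is inhibited above some temperature. Mueller and Baym [6] obtained such a temperature from the random-phase approximation. Their result is $k_BT=\hbar\omega\,l/2|a|$, or 7.5 μK for $^7$Li. In all of this work the decrease is attributed to the mean field of the thermal cloud.

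However, the cloud is also a reservoir of particles. The effect of this can be seen heuristically in the semi-ideal picture [7,8]. In trap units the cloud has $dN'/d\mu\simeq\zeta(2)T^2$, whereas a small attractive condensate has $d\mu/dN_0=-\sqrt{2/\pi}\,|a|$. Moving atoms into the condensate therefore lowers the chemical potential of both components. If it falls faster in the condensate, the transfer runs away, and this happens already for $|a|T^2\sim1$. The mechanism is analogous to the instability of a body with negative specific heat in a large heat bath [9].

Our aim is to prove this without a mean-field approximation. Rigorous results at positive temperature are available for repulsive trapped gases in the Gross-Pitaevskii limit $a\sim N^{-1}$ [10], and for large deviations of the ideal condensate [11]. Here the interaction is attractive and of the larger order $|a|\sim N^{-2/3}$.

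In Sec. II we define the metastable states and give their free energy. In Sec. III A we obtain the maximum temperature for an arbitrary harmonic trap. In Sec. III B we prove the criterion of Ref. [3], and in Sec. III C we turn to $^7$Li. Section IV contains our conclusions. The many-body part of the proof is given in the Appendix.

## II. THEORY

We set $\hbar=m=k_B=\omega=1$, where $\omega=(\omega_1\omega_2\omega_3)^{1/3}$. The one-particle Hamiltonian is

$$h=-\tfrac12\nabla^2+V-e_0,\qquad V=\tfrac12\sum_i\omega_i^2x_i^2,\qquad e_0=\tfrac12\sum_i\omega_i .$$

Its normalized Gaussian ground state $G$ has energy zero, and its form domain is denoted by $\Sigma$. The $N$ bosons are described by

$$H_N=\sum_{i}h_i-\frac g2W,\qquad W=\sum_{i\ne j}w_R(x_i-x_j),\qquad w_R(x)=R^{-3}w(x/R). \tag{1}$$

Here $w\ge0$ is smooth, radial and compactly supported, with $w(0)>0$ and $\int w=1$.

Let $N_c\simeq\zeta(3)T^3$ and $\Omega$ be the particle number and the grand potential of the excited levels of $h$ at zero chemical potential. We take the limit $T\to\infty$ with

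$$\zeta(2)gT^2\to\kappa\in(0,\infty),\qquad g(N-N_c)\to\nu\in\mathbb R,\qquad R\to0,\qquad R^3T^2\to\infty . \tag{2}$$

Since $g/R\to0$, the Born relation $g=4\pi|a|$ becomes exact. The range $R$ may be much smaller than both the thermal wavelength and the interparticle distance in the cloud, which are of order $T^{-1/2}$.

### A. Restricted ensembles

To exclude collapsed states we restrict the configurations, following Penrose and Lebowitz [12]. Our order parameter consists of the excess pair energy and the density,

$$z=(q,\rho),\qquad q=g^2(W-\bar W),\qquad \rho=g\sum_i\delta_{x_i}.$$

The constant $\bar W$ is the mean of $W$ in the ideal grand-canonical gas at chemical potential $-1$.

We write $\rho(U)=\int U\,d\rho$. A *box* is a set on which $q$ and finitely many $\rho(U)$, with $U\in C_c^\infty$, lie in given bounded open intervals. Open sets are unions of boxes. An open set $\mathcal O$ is *admissible* if $q$ is bounded above on it. Its free energy is

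$$F(\mathcal O)=-T\ln \mathrm{Tr}_{\mathcal O}\,e^{-H_N/T},$$

where $H_N$ acts on the configurations with $z\in\mathcal O$, with Dirichlet boundary conditions. The one-particle density matrix of the corresponding Gibbs state is $\gamma_N$, with trace $N$.

### B. Free energy and Bose-Einstein condensation

A *profile* is a function $\phi\ge0$ in $\Sigma$. We put $M=\int\phi^2$, $Q=\int\phi^4$ and $z_\phi=(Q,\phi^2dx)$, and define

$$\mathcal F(\phi)=E(\phi)+\frac{(M-\nu)^2}{2\kappa},\qquad E(\phi)=\langle\phi,h\phi\rangle-\frac Q2 . \tag{3}$$

The first term is the Gross-Pitaevskii energy. The second is the cost of taking atoms out of the cloud.

**Theorem 1.** *Let $\mathcal O$ be admissible and $F_0=\Omega-g\bar W/2$. In the limit (2),*

$$\inf_{z_\phi\in\overline{\mathcal O}}\mathcal F(\phi)\le\liminf g[F(\mathcal O)-F_0]\le\limsup g[F(\mathcal O)-F_0]\le\inf_{z_\phi\in\mathcal O}\mathcal F(\phi). \tag{4}$$

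*If the first infimum is attained at exactly one profile $\phi$, and $z_\phi\in\mathcal O$, then*

$$g\gamma_N\to|\phi\rangle\langle\phi|\quad\text{in operator norm.} \tag{5}$$

The proof is in the Appendix. According to Eq. (5), the condensate holds $N_0=[M+o(1)]/g$ atoms.

### C. Metastability

We first note a compactness property. A sequence of profiles with bounded $\mathcal F$ and $Q$ is bounded in $\Sigma$, so a subsequence converges in $L^2\cap L^4$. Along it $\mathcal F$ is lower semicontinuous. If $\mathcal F$ tends to its value at the limit, the convergence holds in $\Sigma$.

Moreover, $z_\psi$ is close to $z_\phi$ precisely when $\psi$ is close to $\phi$ in $L^4$, as one sees by expanding $\|\psi^2-\phi^2\|_2^2$. The local minima of $\mathcal F$ are thus the same in all these topologies.

An admissible set that contains some $z_\phi$ is called *metastable* if it is surrounded by a barrier. By this we mean that its boundary lies in an admissible set $\mathcal O'$ with

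$$\liminf g[F(\mathcal O')-F(\mathcal O)]>0 .$$

In that case Eq. (4) forbids a minimizer of $\mathcal F$ over $\overline{\mathcal O}$ to lie on the boundary. Every such minimizer is therefore a local minimum of $\mathcal F$.

Conversely, a small box centered at a strict local minimum is metastable and satisfies Eq. (5). For $\mathcal O'$ one takes the doubled box minus the closed halved box, and uses compactness. The stability problem has thus been reduced to finding the local minima of $\mathcal F$.

At $\phi=0$ the second variation is $h-\nu/\kappa$. Hence the uncondensed gas is metastable for $\nu<0$ and unstable for $\nu>0$. A nonzero local minimum is a positive Schwartz function that obeys

$$(h-\phi^2)\phi=\mu\phi,\qquad \nu=M+\kappa\mu . \tag{6}$$

Its second variation satisfies

$$L+\frac2\kappa|\phi\rangle\langle\phi|\ge0,\qquad L=h-3\phi^2-\mu . \tag{7}$$

Testing Eq. (6) with $G$ shows that $\mu<0$. Since $\phi>0$, we also have $h-\phi^2-\mu\ge0$.

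Suppose now that $L$ is positive definite on $\phi^\perp$. By the implicit function theorem, $\phi$ then lies on an analytic curve $\phi_M$ of positive solutions. They minimize $E$ locally at fixed $M$, and $dE/dM=\mu(M)$. With $\nu(M)=M+\kappa\mu(M)$, the derivative of $\mathcal F(\phi_M)$ at fixed $\nu$ is $[\nu(M)-\nu]/\kappa$.

This gives the *slope rule*. For $\nu=\nu(M)$, the profile $\phi_M$ is a strict local minimum if the function $\nu(\cdot)$ is strictly increasing near $M$. It is not a local minimum if that function is strictly decreasing on either side of $M$.

## III. RESULTS

### A. The case of an arbitrary harmonic trap

Let $M_{\max}(\kappa)$ be the supremum of $M$ over all local minima of $\mathcal F$ and all $\nu$. We define

$$\kappa_*=\Big(\int G^4\Big)^{-1}=(2\pi)^{3/2},\qquad s=\int_0^\infty\Big[\prod_{i=1}^3\big(1-\tfrac14e^{-2\omega_it}\big)^{-1/2}-1\Big]dt .$$

**Theorem 2.** *A metastable condensate exists for some $\nu$ if and only if $\kappa<\kappa_*$. The function $M_{\max}$ is nonincreasing, and*

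$$M_{\max}(\kappa)=\frac{\kappa_*-\kappa}{6s}+O\big((\kappa_*-\kappa)^2\big)\qquad(\kappa\uparrow\kappa_*). \tag{8}$$

*For $\kappa\ge\kappa_*$ every metastable ensemble has $g\|\gamma_N\|\to0$, and there is no metastable ensemble if also $\nu>0$.*

**Shape of the condensate.** We first show that for any positive solution of Eq. (6), both $\phi$ and $\phi/G$ are even in each $x_i$ and nonincreasing in $|x_i|$.

For $\phi$ we use moving planes [13]. For $t>0$ put $\phi_t(x)=\phi(2t-x_1,x_2,x_3)$, and let $y_t=\phi-\phi_t$ on the half space $x_1>t$. Reflection lowers $V$ there, so

$$(h-\mu)y_t<\phi^3-\phi_t^3 .$$

The right-hand side is at most $3\phi^2y_t$ where $y_t>0$. We test with the positive part of $y_t$ and use the Hölder inequality and the Sobolev bound $\langle y,(h-\mu)y\rangle\ge c\|y\|_4^2$. It follows that either $y_t\le0$ or $\int_{\{y_t>0\}}\phi^4\ge c^2/9$.

The first alternative holds for large $t$, and it holds on a closed set of $t$. Where it holds, the strict inequality above gives $y_t<0$. By dominated convergence the integral is then small for nearby $t$, so the set is also open. Hence $y_t<0$ for all $t>0$. Repeating this from the opposite side shows that $\phi$ is even in $x_1$ and strictly decreasing in $|x_1|$.

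Next, the odd function $y=(\partial_1+\omega_1x_1)\phi=G\,\partial_1(\phi/G)$ obeys

$$(h-\phi^2-\mu+\omega_1)\,y=2\phi^2\partial_1\phi\le0\qquad(x_1>0).$$

The operator on the left is at least $\omega_1$. Testing with the positive part of $y$ gives $y\le0$ for $x_1>0$. The other coordinates are treated in the same way.

**Absence of condensates.** The variables $|x_i|$ are independent in the probability measure $G^2dx$. By Harris's inequality [14], two functions that decrease in each of them are positively correlated. We apply this to $(\phi/G)^2$ together with $G^2$, and then together with $-V$, and obtain

$$\int\phi^2G^2\ge\frac M{\kappa_*},\qquad \int V\phi^2\le\frac{e_0M}2 . \tag{9}$$

Since $L\phi=-2\phi^3$, testing Eq. (7) with $\phi$ gives $Q\le M^2/\kappa$. Therefore

$$0<\Big\|\frac{\phi^2}M-G^2\Big\|_2^2\le\frac Q{M^2}-\frac1{\kappa_*}\le\frac1\kappa-\frac1{\kappa_*}. \tag{10}$$

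The first inequality is strict because no nonzero multiple of $G$ solves Eq. (6). So for $\kappa\ge\kappa_*$ the only possible local minimum is $\phi=0$. Together with Sec. II C and Eq. (5), this proves the last statement of the theorem.

**Monotonicity.** For a solution of Eq. (6) we can write

$$\mathcal F(\psi)=E(\psi)-\mu\|\psi\|_2^2+\frac{(\|\psi\|_2^2-M)^2}{2\kappa}+\text{const}.$$

A local minimum thus remains one if $\kappa$ is lowered with $\nu=M+\kappa\mu$. Hence $M_{\max}$ is nonincreasing.

**Small condensates.** Put $u=\phi/\sqrt M$, so that $hu=\mu u+Mu^3$. Near $(M,u,\mu)=(0,G,0)$ the solutions form a unique analytic curve, on which $L>0$ on $\phi^\perp$. With $\psi_1=G^3-G/\kappa_*$, perturbation theory gives $u=G+Mh^{-1}\psi_1+O(M^2)$ and

$$\mu(M)=-\frac M{\kappa_*}-3\langle\psi_1,h^{-1}\psi_1\rangle M^2+O(M^3).$$

By Mehler's formula,

$$\langle G^3,e^{-th}G^3\rangle=\kappa_*^{-2}\prod_i\big(1-\tfrac14e^{-2\omega_it}\big)^{-1/2}.$$

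Thus $\langle\psi_1,h^{-1}\psi_1\rangle=s/\kappa_*^2$, and

$$\nu'(M)=1-\frac\kappa{\kappa_*}-\frac{6s\kappa}{\kappa_*^2}M+O(M^2). \tag{11}$$

By the slope rule, small condensates are strict local minima for every $\kappa<\kappa_*$.

Equation (8) follows from Eq. (11) once we know that all local minima lie on this curve as $\kappa\uparrow\kappa_*$. In that limit Eq. (10) gives $u\to G$ in $L^4$. Testing the equation for $u$ with $G$ gives $\mu/M\to-1/\kappa_*$. Testing it with $\psi_1$ gives $\langle h\psi_1,u\rangle/M\to\|\psi_1\|_2^2>0$. Since $\langle h\psi_1,u\rangle\to0$, we conclude that $M\to0$. Then $\mu\to0$ and $\langle u,hu\rangle\to0$, so $u\to G$ in $\Sigma$. This completes the proof.

### B. The case of an isotropic trap

We now take $\omega_i=1$ and continue the curve $\phi_M$ from $M=0$ for as long as $L>0$ on $\phi^\perp$. This defines the branch $0<M<M_c$ of condensates that are stable at zero temperature. The known numerical value is $M_c/4\pi\simeq0.57$ [2].

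**Theorem 3.** *Let $0<\kappa<\kappa_*$.*

*(a) The central density $\phi_M(0)^2$ has a strictly positive derivative along the branch.*

*(b) The scaled total particle number $\nu(M)$ has a first local maximum at some $M_1<M_c$. The states with $M<M_1$ are metastable. The states at and just beyond $M_1$ are not.*

*(c) At $M_1$ the free energy is stationary as a function of the central density. The second variation has a radial zero mode, which changes $N_0$ at fixed $N$.*

*(d) Both $M_1$ and $M_{\max}$ are strictly decreasing in $\kappa$, and $M_1\to M_c$ as $\kappa\to0$.*

Statements (a)–(c) establish the criterion of Ref. [3] in the limit (2). For the proof, let $\mathcal S$ be the set of positive solutions with $L\ge0$ on $\phi^\perp$.

**Compactness.** Let $E_k$ and $E_p$ be the kinetic and trap energies of $\phi\in\mathcal S$. Along the dilations $e^{3t/2}\phi(e^tx)$ the energy is $e^{2t}E_k+e^{-2t}E_p-e^{3t}Q/2-e_0M$. Its first derivative vanishes at $t=0$, and its second is nonnegative. Hence

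$$Q=\tfrac43(E_k-E_p),\qquad E_k\le5E_p .$$

With Eq. (9) this gives $M^2/\kappa_*\le Q\le\frac83e_0M$. So $\mathcal S$ is bounded in $\Sigma$, and $-\frac83e_0\le\mu<0$. By Eq. (6), $\mathcal S\cup\{0\}$ is compact in $\Sigma$.

**Invertibility of $L$.** We claim that on $\mathcal S$ the operator $L$ is invertible and $(L^{-1}\phi)(0)<0$. By Sec. III A, $\phi$ is radial and strictly decreasing.

Among functions odd in $x_1$, the lowest eigenfunction of $L$ is positive for $x_1>0$. Pairing it with $L(-\partial_1\phi)=x_1\phi$ shows that its eigenvalue is positive. Hence $L>0$ for all nonzero angular momenta.

For radial functions we use a sign-change argument familiar from the theory of solitary waves [15]. Since $\langle\phi,L\phi\rangle=-2Q<0$, there is exactly one negative eigenvalue. By Sturm's oscillation theorem, the radial solution of $Lv=0$ that decays at infinity has exactly one zero $r_1>0$. We take $v>0$ for $r<r_1$, and put $c=\lim_{r\to0}rv\ge0$. Green's formula reads

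$$\int vL\eta=2\pi c\,\eta(0).$$

The choice $\eta=\phi$ gives $\int v\phi^3\le0$. On the other hand $\int v\phi\,[\phi^2-\phi(r_1)^2]>0$, because the integrand is positive except at $r_1$. Therefore $\int v\phi<0$.

If $c=0$, then $v\in\ker L$ and some combination $\phi-tv$ lies in $\phi^\perp$. The form of $L$ equals $-2Q$ on it, which is impossible in $\mathcal S$. Hence $c>0$ and $L$ is invertible. The choice $\eta=L^{-1}\phi$ now gives $(L^{-1}\phi)(0)<0$.

**The turning point.** Differentiating Eq. (6) along the branch, we find

$$\partial_M\phi=\mu'L^{-1}\phi,\qquad 2\mu'\langle\phi,L^{-1}\phi\rangle=1. \tag{12}$$

Thus $\mu'$ never vanishes. It starts negative, so it stays negative, and (a) follows.

Consider any limit point of $\phi_M$ as $M\uparrow M_c$. There $L$ cannot be positive definite on $\phi^\perp$, since otherwise the branch would continue. So $L\eta$ is a multiple of $\phi$ for some nonzero $\eta\perp\phi$, which means that $\langle\phi,L^{-1}\phi\rangle=0$. By Eq. (12), $\mu'\to-\infty$ as $M\uparrow M_c$. Since $\mu'(0)=-1/\kappa_*$, we conclude that

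$$M_1=\inf\{M:\mu'(M)<-1/\kappa\}\in(0,M_c). \tag{13}$$

By analyticity, $\nu(M)$ is strictly increasing up to $M_1$ and strictly decreasing just beyond it. The slope rule gives (b).

Statement (c) follows from $\nu'(M_1)=0$ and the identities

$$\frac{d\mathcal F}{dM}=\mu\nu',\qquad \Big(L+\frac2\kappa|\phi\rangle\langle\phi|\Big)\partial_M\phi=\frac{\nu'}\kappa\,\phi .$$

The first derivative is taken along the equilibrium states, that is, with $\nu=\nu(M)$.

The statements about $M_1$ in (d) follow from Eq. (13) and $\mu'(M_1)=-1/\kappa$. Finally, by compactness there is a $\phi\in\mathcal S$ of mass $M_{\max}(\kappa)$ that satisfies Eq. (7). For any smaller $\kappa$ the operator in Eq. (7) is positive definite, because a null vector would lie in $\ker L$. It stays positive definite when $\phi$ is continued to a slightly larger mass. This completes the proof.

### C. Atomic $^7$Li

With units restored, the condition $\kappa<\kappa_*$ becomes $T<T_*$, where

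$$k_BT_*=\Big(\frac{3\sqrt2}{\pi^{3/2}}\,\frac l{|a|}\Big)^{1/2}\hbar\omega\simeq0.873\,\hbar\omega\sqrt{\frac l{|a|}} . \tag{14}$$

Since $N\simeq\zeta(3)(k_BT/\hbar\omega)^3$, this is also a limit on the *total* number of atoms,

$$N<N_*\simeq0.80\,(l/|a|)^{3/2}.$$

For an isotropic trap $s=2/\sqrt3-1+\ln[4/(2+\sqrt3)]\simeq0.2240$. Close to $T_*$, Eq. (8) then reads

$$N_{0,\max}\simeq0.932\,\frac l{|a|}\Big(1-\frac{T^2}{T_*^2}\Big).$$

The parameters of Ref. [3] are $\hbar\omega/k_B=7.1$ nK and $l/|a|\simeq2160$. To leading order they give $T_*\simeq290$ nK and $N_*\simeq8\times10^4$. This temperature is about 26 times lower than that of Ref. [6].

The much larger condensates reported near 300 nK in Refs. [3,4] were found by increasing $N_0$ until the self-consistent equations had no solution. In our limit that point is $M_c$. Theorem 3 shows that the gas as a whole has lost its stability before that point is reached.

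## IV. CONCLUSION

We have derived the free energy of a trapped attractive Bose gas from the many-body Hamiltonian, in the regime $k_BT\sim\hbar\omega\sqrt{l/|a|}$. In this regime the stability criterion of Houbiers and Stoof is correct. The instability that it detects is a transfer of atoms between the cloud and the condensate, and it removes all metastable condensates at the temperature (14).

Our results are asymptotic, and they concern soft potentials whose range obeys Eq. (2). They describe free-energy barriers and give no lifetimes. In units of $k_BT$ a barrier is $\Delta\mathcal F/gT$. For $^7$Li near $T_*$ we have only $1/gT\simeq4$, so the threshold should be noticeably rounded.

We have also kept the temperature fixed. For a thermally isolated gas we expect $\zeta(2)$ to be replaced by the microcanonical coefficient $\zeta(2)-3\zeta(3)^2/4\zeta(4)$ [16], which would raise $T_*$ by a factor 1.6. We have not proved this.

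## APPENDIX

Here we prove Theorem 1. Potentials called $U$ are real and belong to $C_c^\infty$, and constants $C$ do not depend on $T$. We write

$$\sigma=\frac1{gT},\qquad p(\mu)=\mu\nu-\frac{\kappa\mu^2}2 .$$

Note that $\sigma$ is of order $T$.

### 1. The ideal gas

Suppose that $k=h+U-\mu>0$. Let $\Xi(k)$ be the partition function of the ideal grand-canonical gas with one-particle operator $k$, and let $\mathbb P_k$ be the distribution of its particle positions. Its density matrix is $\gamma=\sum_{j\ge1}e^{-jk/T}$, and its density is $n$.

For $t\le1$ the Feynman-Kac formula gives $e^{-tk}(x,x)\le Ct^{-3/2}$ and $\mathrm{Tr}\,e^{-tk}\le Ct^{-3}$. For $t\ge1$ both quantities decay exponentially. Hence

$$\|n\|_\infty\le CT^{3/2},\qquad\|n\|_1\le CT^3,\qquad\|\gamma\|\le CT. \tag{A1}$$

Let $\gamma_0$ belong to $k_0=h+1$. For $t\le1$ we also have $|e^{-tk}-e^{-tk_0}|(x,y)\le Ct\,e^{-tk_0}(x,y)$. So $|\gamma-\gamma_0|(x,y)$ is bounded by the kernel of the positive operator

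$$C\sum_{j\le T}\frac jT\,e^{-jk_0/T}+\sum_{j>T}\big(e^{-jk/T}+e^{-jk_0/T}\big),$$

whose trace is $O(T^2)$. This kernel is at most the mean of its diagonal values at $x$ and $y$. By Wick's theorem,

$$\mathbb E_kW=\iint w_R(x-y)\big[n(x)n(y)+\gamma(x,y)^2\big].$$

Together with Eq. (A1) this yields

$$|\mathbb E_kW-\bar W|\le CT^{7/2}=o(g^{-2}). \tag{A2}$$

Next, let $\epsilon_0<\epsilon_1\le\dots$ be the eigenvalues of $h+U$, and let

$$\Omega_U(\mu)=T\sum_{j\ge1}\ln\big(1-e^{-(\epsilon_j-\mu)/T}\big).$$

We claim that

$$g[\Omega_U(\mu)-\Omega+\mu N_c]\to-\kappa\mu^2/2 \tag{A3}$$

together with two derivatives, locally uniformly for $\mu<\epsilon_1$.

The number of levels below $\epsilon$ is asymptotic to $\epsilon^3/6$. Integration by parts and dominated convergence therefore give

$$-\frac{\Omega_U''(\mu)}{T^2}=\frac1{T^3}\sum_{j\ge1}\frac1{4\sinh^2[(\epsilon_j-\mu)/2T]}\to\int_0^\infty\frac{x^2\,dx}{8\sinh^2(x/2)}=\zeta(2).$$

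For $U=0$ this proves the claim, since the value and the slope at $\mu=0$ vanish by definition. For general $U$ and $\mu\le-1-\|U\|_\infty$ we integrate over the strength of $U$ and use Eq. (A1). This gives $\Omega_U(\mu)-\Omega_0(\mu)=O(T^{3/2})$, the omitted lowest levels contributing only $O(T\ln T)$. So Eq. (A3) holds at two points, and the convergence of the second derivative proves the rest.

For $\mu<\epsilon_0$ it follows that

$$g[-T\ln\Xi(k)+\mu N-\Omega]\to p(\mu). \tag{A4}$$

For $\mu=\epsilon_0$, the canonical partition function of $h+U$ is exactly

$$Z_N=e^{-[\mu N+\Omega_U(\mu)]/T}\,\mathrm{Prob}(N'\le N),$$

where $N'$ is the grand-canonical number of excited particles. By Eq. (A3), $N'$ has mean $N_c+[\kappa\mu+o(1)]/g$ and variance $O(T^3)$. If $\nu>\kappa\mu$, Chebyshev's inequality shows that the probability tends to one. In that case

$$g[-T\ln Z_N-\Omega]\to p(\mu). \tag{A5}$$

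### 2. Large fluctuations

The set $K_r=\{v:\langle v,kv\rangle\le r\}$ is compact in $L^4$. Because of the trap it is also bounded in $L^p$ for $8/5\le p\le6$. Let $\mathcal K_r=\{z_{|v|}:v\in K_r\}$, which is compact. We show that for every open $\mathcal G\supset\mathcal K_r$,

$$\mathbb P_k(z\notin\mathcal G)\le Ce^{-\sigma r}. \tag{A6}$$

By compactness it suffices to show that, outside this probability, $q$ and finitely many $\rho(U)$ are within $o(1)$ of their values at some point of $\mathcal K_r$.

The ideal Gibbs state is a Gaussian mixture of coherent states. Under $\mathbb P_k$ the positions therefore form a Poisson process with random intensity $\lambda=|\varphi|^2/g$, where $\varphi$ is a complex Gaussian field with covariance $g\gamma$ [17].

**The Gaussian field.** We follow the isoperimetric approach to large deviations of Gaussian polynomials [18]. Let

$$J(\varphi)=\iint w_R(x-y)|\varphi(x)|^2|\varphi(y)|^2 .$$

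Equation (A1) gives

$$\mathbb E\|\varphi\|_2^2=O(T),\qquad\mathbb E\|\varphi\|_6^6=O(1),\qquad\mathbb E\|\varphi\|_8^8=O(T^{-1/2}).$$

Moreover $\mathbb EJ=g^2\mathbb E_kW$, and the Gaussian Poincaré inequality gives

$$\mathrm{Var}\,J\le Cg\|\gamma\|\,\mathbb E\|\varphi\|_6^6=O(T^{-1}).$$

Using Eq. (A2), we find a set $\mathcal A$ of probability at least $1/2$ on which, uniformly,

$$\|\varphi\|_2^2\le CT,\qquad\|\varphi\|_6\le C,\qquad\|\varphi\|_8=o(1),\qquad J(\varphi)=g^2\bar W+o(1).$$

By the Gaussian isoperimetric inequality [19], outside probability $e^{-\sigma r}$ we can write $\varphi=\varphi_0+v$, with $\varphi_0\in\mathcal A$ and $\langle v,(g\gamma)^{-1}v\rangle\le\sigma r$. Since $\gamma^{-1}\ge k/T$, this implies $v\in K_r$.

Now expand $J(\varphi_0+v)$. By Hölder's inequality, a term with $j=1,2,3$ factors $v$ is bounded by $\|\varphi_0\|_8^{4-j}\|v\|_{p_j}^j$, where $p_j=8/5,\ 8/3,\ 24/7$ respectively. These terms are $o(1)$. Also $J(v)\to\|v\|_4^4$ uniformly on $K_r$, because $R\to0$. Hence

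$$J(\varphi)-g^2\bar W=\|v\|_4^4+o(1),\qquad\int U|\varphi|^2=\int U|v|^2+o(1). \tag{A7}$$

For such $\varphi$ we have $\|\lambda\|_1\le CT^3$ and $\|\lambda\|_3\le CT^2$. By interpolation, $\|\lambda\|_2^2\le CT^{9/2}$.

**The Poisson process.** Let $I_1$ and $I_2$ be the single and double compensated Poisson integrals with intensity $\lambda$. We use Bernstein's inequality and its second-order version [20]. They state that for bounded $f$ and bounded symmetric $b$, outside probability $Ce^{-u}$,

$$|I_1(f)|\le C\big(u^{1/2}\|f\|_\lambda+u\|f\|_\infty\big),$$

$$|I_2(b)|\le C\big(u^{1/2}\|b\|_{\lambda\otimes\lambda}+u\|b\|_{\rm op}+u^{3/2}\sup_x\|b(x,\cdot)\|_\lambda+u^2\|b\|_\infty\big).$$

Here $C$ is universal, $\|\cdot\|_\lambda$ is the norm of $L^2(\lambda)$, and $\|\cdot\|_{\rm op}$ is the operator norm on that space.

We take $b(x,y)=g^2w_R(x-y)$ and $b_1=g^2w_R*\lambda$. Then

$$g^2W-J(\varphi)=2I_1(b_1)+I_2(b),\qquad\rho(U)-\int U|\varphi|^2=I_1(gU).$$

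The condition $R^3T^2\to\infty$ gives $\|b\|_\infty=o(T^{-2})$. The Schur test and the inequalities of Young and Hölder give

$$\|b\|_{\rm op}\le\|b_1\|_\infty\le g^2\|w_R\|_{3/2}\|\lambda\|_3=o(T^{-1}),$$

$$\sup_x\|b(x,\cdot)\|_\lambda^2\le\|b\|_\infty\|b_1\|_\infty=o(T^{-3}),$$

$$\|b\|_{\lambda\otimes\lambda}^2\le g^2\|b\|_\infty\|\lambda\|_2^2=o(T^{-3/2}),$$

$$\|b_1\|_\lambda^2\le g^4\|\lambda\|_3^3=O(T^{-2}),\qquad\|gU\|_\lambda^2+\|gU\|_\infty=O(T^{-2}).$$

For $u=\sigma r$ all the bounds on $I_1$ and $I_2$ are therefore $o(1)$. Together with Eq. (A7), this proves Eq. (A6).

### 3. Localization

For $Y(z)=\tau q+\rho(U_0)$ we define $H^Y=\sum_ih_i+Y(z)/g$ and

$$f_Y(\mathcal O)=g\big[-T\ln\mathrm{Tr}_{\mathcal O}\,e^{-H^Y/T}-\Omega\big],\qquad \mathcal F_Y(\phi)=\langle\phi,h\phi\rangle+Y(z_\phi)+\frac{(M-\nu)^2}{2\kappa}.$$

For $Y=-q/2$ these are $g[F(\mathcal O)-F_0]$ and $\mathcal F$.

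Let $\xi_0,\dots,\xi_n$ be smooth functions of $q$ and finitely many $\rho(U)$. We assume that they are constant outside a compact set and that $\sum_j\xi_j^2=1$. With $\mathcal O_j=\{\xi_j\ne0\}$, we claim that

$$f_Y(\mathcal O)\ge\min_jf_Y(\mathcal O\cap\mathcal O_j)-o(1). \tag{A8}$$

Where the $\xi_j$ vary, $q$ is bounded, so $W\le CT^{9/2}$ by Eq. (A1). Since $w(0)>0$, any particle then interacts with at most $C[1+(R^3W)^{1/2}]\le CR^{3/2}T^{9/4}$ others. The function $w$ is smooth, nonnegative and compactly supported, so $|\nabla w|^2\le Cw$. The Cauchy-Schwarz inequality now gives

$$\sum_i|\nabla_iq|^2\le Cg^4R^{3/2}T^{9/4}R^{-5}W\le CT^{-5/4}R^{-7/2}=o(1/g).$$

Also $\sum_i|\nabla_i\rho(U)|^2\le Cg^2N=o(1)$.

By the IMS localization formula, the isometry $\Psi\mapsto(\xi_j\Psi)_j$ therefore raises the energy by at most $o(1/g)$. The min-max principle gives $\mathrm{Tr}_{\mathcal O}\le e^{o(\sigma)}\sum_j\mathrm{Tr}_{\mathcal O\cap\mathcal O_j}$, which is Eq. (A8).

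### 4. The free energy

We prove Eq. (4) for $f_Y$ and $\mathcal F_Y$. We assume that either $\tau=0$ and $\mathcal O$ is open, or $\tau<0$ and $\mathcal O$ is admissible.

**Lower bound.** For $k=h+U-\mu>0$ we have $H^Y=\sum_ik_i+\mu N+[Y-\rho(U)]/g$. Jensen's inequality in a Dirichlet eigenbasis gives

$$\mathrm{Tr}_{\mathcal O}\,e^{-\sum_ik_i/T}\le\Xi(k)\,\mathbb P_k(z\in\mathcal O).$$

With Eq. (A4) we obtain

$$f_Y(\mathcal O)\ge\inf_{\mathcal O}[Y-\rho(U)]+p(\mu)-\sigma^{-1}\ln\mathbb P_k(z\in\mathcal O)-o(1). \tag{A9}$$

Given a profile $\phi$, choose $\mu=(\nu-M)/\kappa$ and any $U$ that makes $k>0$. For $r<\langle\phi,k\phi\rangle$ the point $z_\phi$ lies outside the compact set $\mathcal K_r$. So for each $\varepsilon>0$, Eqs. (A6) and (A9) give a box $\mathcal B\ni z_\phi$ with

$$\liminf f_Y(\mathcal B)\ge Y(z_\phi)-\int U\phi^2+p(\mu)+\langle\phi,k\phi\rangle-\varepsilon=\mathcal F_Y(\phi)-\varepsilon .$$

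For $\phi=0$ one simply uses $\mathbb P_k\le1$.

Now let $c$ be smaller than the infimum of $\mathcal F_Y$ over $\overline{\mathcal O}$. Take $U=U_0$ and $\mu=-1-\|U_0\|_\infty$. Then $Y-\rho(U_0)=\tau q$ is bounded below on $\mathcal O$. For large $r$, Eqs. (A6) and (A9) show that $\liminf f_Y>c$ on every open subset of $\mathcal O$ that avoids a neighborhood of $\mathcal K_r$.

The compact set $\mathcal K_r$ is covered by finitely many boxes, each of which either misses $\mathcal O$ or has $\liminf f_Y>c$. We choose $\xi_1,\dots,\xi_n$ supported in these boxes, and $\xi_0$ vanishing near $\mathcal K_r$. Equation (A8) then gives $\liminf f_Y(\mathcal O)\ge c$.

**Upper bound.** It suffices to treat a set of profiles that is dense in the norm of $\Sigma$. Start from a nonzero $\psi\ge0$ in $C_c^\infty$, with mass $M$, and put $\mu=(\nu-M)/\kappa$. The lowest eigenvalue of $h+U_1$ takes all real values as $U_1$ varies. Choose $U_1$ so that it equals $\mu$, and let $\eta>0$ be the ground state.

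Let $\phi$ be $\psi+\delta\eta$, normalized to mass $M$. It tends to $\psi$ as $\delta\downarrow0$. The potential $U=-[(h-\mu)\phi]/\phi$ is in $C_c^\infty$, and $\phi$ is the ground state of $h+U$ with energy $\mu$.

For $Y'=\rho(U)$ and any profile $\tilde\phi$ we have

$$\mathcal F_{Y'}(\tilde\phi)=p(\mu)+\langle\tilde\phi,(h+U-\mu)\tilde\phi\rangle+\frac{(\|\tilde\phi\|_2^2-M)^2}{2\kappa}.$$

The minimum $p(\mu)$ is attained only at $\phi$. Outside any neighborhood of $z_\phi$ the infimum is strictly larger.

Since $\nu-\kappa\mu=M>0$, Eq. (A5) shows that $f_{Y'}$ of the whole space tends to $p(\mu)$. We apply Eq. (A8) to the whole space, with $\xi_1$ supported in a small box $\mathcal B\ni z_\phi$ and $\xi_0$ vanishing near $z_\phi$. By the lower bound, $\liminf f_{Y'}(\mathcal O_0)>p(\mu)$. Therefore

$$\limsup f_{Y'}(\mathcal B)\le p(\mu)=\mathcal F_{Y'}(\phi).$$

If $z_\phi\in\mathcal O$, we take $\mathcal B\subset\mathcal O$ so small that $Y-Y'$ varies by less than $\varepsilon$ on it. Then $\limsup f_Y(\mathcal O)\le\mathcal F_Y(\phi)+\varepsilon$. This proves Eq. (4).

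### 5. The density matrix

Let $\phi$ be the unique minimizer, and let $\mu=(\nu-M)/\kappa$. For $Y_1=q$ or $Y_1=\rho(U)$, the Gibbs variational principle gives

$$f_{-q/2+tY_1}(\mathcal O)\le f_{-q/2}(\mathcal O)+t\langle Y_1\rangle .$$

By compactness and uniqueness, the infimum of $\mathcal F+tY_1$ over $\overline{\mathcal O}$ is $\mathcal F(\phi)+tY_1(z_\phi)+o(t)$. We apply the bounds of part 4 and then let $t\to0$ from both sides. This gives $\langle q\rangle\to Q$ and $\langle\rho(U)\rangle\to\int U\phi^2$.

Let $B$ be self-adjoint and of rank one. It may depend on $T$, provided that $k=h+U-\mu+B\ge c$ with a fixed $c>0$. The eigenvalues of $k$ and $h+U-\mu$ interlace. Hence $\mu<\epsilon_1$ and $-T\ln\Xi(k)=\Omega_U(\mu)+O(T\ln T)$, so Eq. (A4) still holds.

We insert the restricted Gibbs state, with entropy $S$, in the variational inequality $\langle\sum_ik_i\rangle-TS\ge-T\ln\Xi(k)$. In the limit this reads

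$$\mathcal F(\phi)+\frac Q2+\int U\phi^2+\liminf g\,\mathrm{Tr}\,B\gamma_N\ge p(\mu),$$

or equivalently

$$\liminf g\,\mathrm{Tr}\,B\gamma_N\ge-\langle\phi,(h+U-\mu)\phi\rangle. \tag{A10}$$

If $\phi=0$, then $\mu\le0$, and any nonzero $U\ge0$ gives $h+U-\mu\ge2c>0$. We take $B=-c|\psi\rangle\langle\psi|$, with $\psi$ the normalized leading eigenvector of $\gamma_N$. Equation (A10) gives $g\|\gamma_N\|\to0$.

If $\phi\ne0$, let $\Pi$ be the projection onto $\phi$. By Eq. (6), $h-\phi^2-\mu\ge\Delta\,\Pi^\perp$ for some $\Delta>0$. Let $0\le\chi\le1$ be a smooth cutoff of compact support.

First take $U=-\chi\phi^2$ and $B=-\frac12\Delta|\psi\rangle\langle\psi|$, with any unit vector $\psi\perp\phi$. Then $k\ge\frac12\Delta\Pi^\perp+(1-\chi)\phi^2\ge c>0$, uniformly in $\psi$. The right-hand side of Eq. (A10) is $-\int(1-\chi)\phi^4$. Letting $\chi\uparrow1$ gives

$$g\|\Pi^\perp\gamma_N\Pi^\perp\|\to0 .$$

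Next take $U=-\chi\phi^2+tU_2$, where $\int U_2\phi^2=M$, and $B=(-t+Ct^2)\Pi$. Since $\Pi(U_2-\Pi)\Pi=0$, the Cauchy-Schwarz inequality shows that $k>0$ for large $C$ and small $t\ne0$. After $\chi\uparrow1$, Eq. (A10) becomes

$$\liminf\,(-t+Ct^2)\,g\,\mathrm{Tr}\,\Pi\gamma_N\ge-tM .$$

Letting $t\to0$ from both sides gives $g\,\mathrm{Tr}\,\Pi\gamma_N\to M$. The off-diagonal blocks of $g\gamma_N$ then vanish by the Cauchy-Schwarz inequality. This proves Eq. (5).
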